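\documentclass[10pt,journal,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cov}{cov}
\newcommand{\Nt}{n_\mathrm{t}}
\newcommand{\Ne}{n_\mathrm{e}}
\newcommand{\yr}{y_\mathrm{r}}
\newcommand{\Qr}{Q_\mathrm{r}}
\newcommand{\Qc}{Q_\mathrm{c}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Secure Transmission with Multiple Antennas:\\
The Wiretap Channel with Many Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-antenna Gaussian wiretap channel is studied when the message must be hidden from each of several eavesdroppers that do not pool their observations. No degradedness, parallel structure or symmetry is assumed. For an intended receiver with full column rank and any number of noiseless eavesdroppers with linearly independent signal subspaces, the secrecy capacity is determined exactly, under an explicit condition on the angles between the subspaces and on the signal-to-noise ratio (SNR). The capacity is a minimum, over sets of eavesdroppers, of their average single-eavesdropper rate less a Gram-determinant penalty. It is attained without artificial noise, by confining each eavesdropper's observation to a small codebook.

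At high SNR the method extends to a receiver of any rank, to strong noisy eavesdroppers and to limited collusion. It gives the capacity to within a vanishing term under a similar condition.

For randomly placed single-antenna eavesdroppers, the results simplify when the antennas are many. If the receiver's channel is white, the SNR is above a threshold, and the number of eavesdroppers is a fraction $\rho<1$ of the number of transmit antennas, then protecting against all of them costs $\log e+\frac{1-\rho}{\rho}\log(1-\rho)<1.45$ bits more than protecting against one. With Gaussian codebooks and artificial noise, this cost grows without bound.
\end{abstract}

\section{Introduction}

A sender with several antennas can choose the directions in which it radiates, and can use this freedom for secrecy. For one eavesdropper with a known channel the limits are well understood. The secrecy capacity was found by Khisti and Wornell \cite{KW} and by Oggier and Hassibi \cite{OH} (see also \cite{LS}), and a Gaussian wiretap code achieves it. The paper \cite{KW} ends by pointing to the case of several eavesdroppers with limited or no collusion. That case is our subject.

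The model is a compound wiretap channel \cite{LKPS}, and it has two standard benchmarks. The lower one uses a single Gaussian codebook together with artificial noise \cite{LKPS,GN,LM}. The upper one, the \emph{pairwise bound}, fixes the input covariance and considers one eavesdropper at a time.

The capacity is known for degraded channels \cite{LKPS,EU}, for parallel channels \cite{LPV}, and for certain uncertainty sets that contain a worst eavesdropper \cite{SL}. In all of these cases it equals the pairwise bound. Beyond them, there are results on degrees of freedom \cite{HY,Kh}, bounds for discrete channels with two eavesdroppers \cite{CE,SMA}, and one-shot bounds \cite{LL}. It is shown in \cite{Kh} that the pairwise bound can be loose when there are several \emph{intended} receivers. For a single intended receiver, we know of no multi-antenna channel whose capacity has been determined and lies below that bound.

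We determine the capacity for an open set of channel matrices, with any number of eavesdroppers. The result shows that the pairwise bound is loose in general and that artificial noise can be arbitrarily suboptimal. The pairwise bound fails because an eavesdropper is best defeated by a code whose projection on her subspace has few points. When the subspaces are not orthogonal, a code cannot have all these projections small at once.

Several ingredients come from earlier work. The use of a separate codebook for each eavesdropper's subspace is due, in the parallel case, to Liu, Prabhakaran and Vishwanath \cite{LPV}. We correlate these codebooks as in Marton's scheme \cite{Mar}; see \cite{CE,SMA} for related uses in secrecy. The converse introduces an auxiliary observation that makes the eavesdroppers conditionally independent. This device is Ozarow's \cite{Oz}, and was developed in \cite{WV,KL}. To rule out all forms of channel prefixing, we combine it with the concavity of mutual information in the channel's Gram matrix \cite{La,RPD}.

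We do not solve the general compound problem. The exact results need the eavesdroppers to be sufficiently separated, and we show that some such hypothesis is necessary.

Section~\ref{sec:not} fixes notation, and Section~\ref{sec:model} describes the model and a decomposition of the channel. Section~\ref{sec:main} states the results. Section~\ref{sec:cap} proves the capacity theorem, Section~\ref{sec:high} treats high SNR, and Section~\ref{sec:scale} derives the scaling laws. Section~\ref{sec:conc} lists open questions.

\section{Notation}
\label{sec:not}

Logarithms are base 2. The superscript $\dagger$ denotes conjugate transpose, $\preceq$ is the semidefinite order, and $\oplus$ is the direct sum of matrices. For $M\succ0$ we write $\kappa(M)=\lambda_{\max}(M)/\lambda_{\min}(M)$. An empty matrix has determinant and condition number $1$.

A subscript $K$, as in $I_K$, $h_K$ or $\cov_K$, means that the quantity is evaluated for one channel use with input $x\sim\CN(0,K)$. We put $\ell_K(Q)=\log\det(I+KQ)$. For a set $A$ of indices, $v_A$ denotes $(v_i)_{i\in A}$.

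\section{Channel and System Model}
\label{sec:model}

The sender has $\Nt$ antennas. At time $t=1,\dots,n$, the intended receiver and the $J$ eavesdroppers observe
\begin{equation}
\begin{aligned}
\yr(t)&=Hx(t)+z_\mathrm{r}(t),\\
y_j(t)&=G_jx(t)+\sigma z_j(t),\quad j=1,\dots,J.
\end{aligned}
\end{equation}
The matrices are fixed and known to all terminals, the noises are i.i.d.\ $\CN(0,I)$, and $\sigma\in\{0,1\}$. A colluding group counts as one eavesdropper, whose matrix stacks those of its members.

When $\sigma=0$ the eavesdroppers are \emph{noiseless}. This is the appropriate model when their directions are known but their distances are not. Indeed, the leakage through $cG_j$ with unit noise increases to the noiseless leakage as $c\to\infty$.

The input must satisfy
\begin{equation}
\frac1n\sum_{t=1}^nE[x(t)x(t)^\dagger]\in P\cK .
\end{equation}
Here $\cK$ is a compact convex set of positive semidefinite matrices. It contains some $K_0\succ0$, and with each $K$ it contains every $K'$ with $0\preceq K'\preceq K$. Sum-power, per-antenna and covariance constraints all have this form.

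The message $w$ is uniform and the encoder may be stochastic. A rate is achievable if the error probability and $\max_jI(w;y_j^n)/n$ can both be made to vanish. The secrecy capacity $C$ is the supremum of the achievable rates. We define
\begin{equation}
C_j(K)=I_K(x;\yr\,|\,G_jx).
\end{equation}
For $\sigma=0$ the pairwise bound is $C\le\max_{K\in P\cK}\min_jC_j(K)$.

\subsection{Channel Decomposition}

Let $r=\rank H$. Choose an $r\times\Nt$ matrix $T$ with $T^\dagger T=H^\dagger H$, and put $v=Tx$. Then $\yr$ is equivalent to $v$ plus white noise of unit variance. The part of $v$ that is exposed to eavesdropper $j$ is described by the subspace
\begin{equation}
\cE_j=\{u\in\mathbb{C}^r: u^\dagger T\text{ is in the row space of }G_j\}.
\end{equation}

\begin{defn}
\label{def:atoms}
An \emph{atomic decomposition} consists of matrices $U_1,\dots,U_m$ and sets $B_1,\dots,B_J\subseteq\{1,\dots,m\}$ with the following properties. Each $U_i$ has orthonormal columns (possibly none), and $[U_1\cdots U_m]$ has full column rank. The columns of $U_{B_j}$ span $\cE_j$, where $U_A=[U_i]_{i\in A}$.
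\end{defn}

If the $\cE_j$ are linearly independent, we call the eavesdroppers \emph{independent} and take $m=J$ and $B_j=\{j\}$. A decomposition also exists whenever $J=2$. When $r=\Nt$, it exists for any collection of coalitions of independent terminals.

Put $v_i=U_i^\dagger v$ and
\begin{equation}
\Gamma_A=U_A^\dagger U_A,\qquad \tau(A)=-\log\det\Gamma_A\ge0 .
\end{equation}
We write $\Gamma$ for $\Gamma_{\{1,\dots,m\}}$.

At finite SNR we use posterior versions of these quantities. For $K\succ0$, let $\Gamma_A(K)$ be the matrix $\cov_K(v_A|\yr)$, after each $v_i$ has been linearly rescaled so that the diagonal blocks are identities. Let
\begin{equation}
\tau_K(A)=-\log\det\Gamma_A(K)=\sum_{i\in A}h_K(v_i|\yr)-h_K(v_A|\yr).
\end{equation}
As $\lambda_{\min}(K)\to\infty$ we have $\cov_K(v|\yr)\to I$, and so $\Gamma_A(K)\to\Gamma_A$.

\section{Summary of Main Results}
\label{sec:main}

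\subsection{Secrecy Capacity}

In this subsection $\sigma=0$, $\rank H=\Nt$, and the eavesdroppers are independent. For $K\succ0$ and nonempty $A\subseteq\{1,\dots,J\}$, define
\begin{equation}
F_A(K)=\frac1{|A|}\Bigl[\sum_{j\in A}C_j(K)+\log\det\Gamma_A(K)\Bigr],
\end{equation}
and let $F(K)=\min_AF_A(K)$. A set that attains this minimum is a \emph{bottleneck} at $K$.

Let $\eps(K)=1/(1+\lambda_{\min}(K^{1/2}H^\dagger HK^{1/2}))$. We call $A$ \emph{separated} at $K$ if
\begin{equation}
\kappa(\Gamma_A(K))\le\frac{|A|}{1+(|A|-1)\,\eps(K)}.
\label{eq:sep}
\end{equation}
A set with one element is always separated.

\begin{thm}
\label{thm:cap}
\begin{enumerate}
\item[(a)] $C\ge F(K)$ for every positive definite $K\in P\cK$.
\item[(b)] Let $\bar K\succ0$ be a local maximizer of $F$ on $P\cK$. If every bottleneck at $\bar K$ is separated at $\bar K$, then
\begin{equation}
C=F(\bar K).
\end{equation}
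\item[(c)] If $P\cK=\{K:0\preceq K\preceq S\}$, then $C\le F_A(S)$ for every $A$ that is separated at $S$. In particular, $C=F(S)$ if some bottleneck at $S$ is separated.
\end{enumerate}
\end{thm}

Part (b) also certifies that $\bar K$ is a global maximizer, although $F$ is not presented as a concave function. For large power, the hypothesis reduces to a condition on the angles alone.

\begin{corol}
\label{cor:large}
Suppose that $J\ge2$, that all the $G_j$ have the same rank, and that $\kappa(\Gamma_A)<|A|$ whenever $|A|\ge2$. Then there is a finite $P_0$ such that, for every $P\ge P_0$, $C$ equals the maximum of $F$ over the positive definite $K\in P\cK$.
\end{corol}

Several features of the result are easiest to see for the \emph{white channel}, in which $H^\dagger H=I$ and $\cK=\{K:0\preceq K\preceq I\}$. If every $G_j$ has rank $\Ne$, part (c) gives
\begin{equation}
C=(\Nt-\Ne)\log(1+P)+\min_A\frac{\log\det\Gamma_A}{|A|},
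\label{eq:white}
\end{equation}
provided that some minimizing set satisfies $\kappa(\Gamma_A)\le|A|(1+P)/(|A|+P)$.

First, the leading term of \eqref{eq:white} is the pairwise bound. The capacity is therefore strictly below that bound unless the eavesdroppers' subspaces are mutually orthogonal. For two single-antenna eavesdroppers at angle $\phi$,
\begin{equation}
C=(\Nt-1)\log(1+P)+\log\sin\phi\quad\text{if }\cos\phi\le\frac{P}{3P+4}.
\label{eq:two}
\end{equation}

Second, a separation hypothesis cannot be omitted. In this example, send noise of power $P$ along the bisector of the two directions, and a Gaussian codeword in the remaining dimensions. This achieves $(\Nt-1)\log(1+P)+\log\cos^2(\phi/2)$, which exceeds the expression in \eqref{eq:two} when $\cos\phi>3/5$.

Third, for well-separated eavesdroppers artificial noise is a poor strategy. Let $R_\mathrm{AN}$ be the largest value of $\min_j[I(u;\yr)-I(u;y_j)]$ over inputs $x=u+a$ that meet the constraint, where $u$ and $a$ are independent Gaussian vectors.

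\begin{prop}
\label{prop:an}
For the white channel with $J$ noiseless single-antenna eavesdroppers,
\begin{equation}
R_\mathrm{AN}\le\Nt\log(1+P)-\log\Bigl(1+\frac{JP}{\lambda_{\max}(\Gamma)}\Bigr).
\end{equation}
\end{prop}

\subsection{Secrecy Capacity in the High-SNR Regime}

Now let $H$ be arbitrary, and let the channel have an atomic decomposition. For a probability vector $\mu$ on the eavesdroppers, put
\begin{equation}
p_i=\sum_{j:\,i\in B_j}\mu_j,\qquad A_\theta=\{i:p_i>\theta\},
\label{eq:levels}
\end{equation}
and
\begin{equation}
V_\mu(K)=\sum_j\mu_j\bigl[C_j(K)+\tau(B_j)\bigr]-\int_0^1\tau(A_\theta)\,d\theta .
\end{equation}
We call $\mu$ \emph{admissible} if $\kappa(\Gamma_{A_0})\max_ip_i\le1$.

\begin{thm}
\label{thm:high}
Suppose either that $\sigma=0$, or that $\sigma=1$ and for all $j$
\begin{equation}
G_j^\dagger G_j\succeq\frac{1}{\lambda_{\min}(\Gamma)}\,T^\dagger U_{B_j}U_{B_j}^\dagger T .
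\label{eq:strong}
\end{equation}
Then, as $P\to\infty$,
\begin{align}
C&\ge\max_{K\in P\cK}\ \min_\mu V_\mu(K)-o(1),\label{eq:hlow}\\
C&\le\max_{K\in P\cK}\ \inf_{\mu\text{ admissible}}V_\mu(K)+o(1).\label{eq:hup}
\end{align}
\end{thm}

The two bounds differ only in the range of $\mu$. For independent eavesdroppers we have $p=\mu$ and $\int_0^1|A_\theta|\,d\theta=1$. Hence $V_\mu$ is an average of its values at the uniform distributions on the sets $A_\theta$. The uniform distribution on $A$ is admissible when $\kappa(\Gamma_A)\le|A|$, so we obtain the following.

\begin{corol}
\label{cor:high}
In the setting of Theorem~\ref{thm:high}, suppose the eavesdroppers are independent and $\kappa(\Gamma_A)\le|A|$ for all nonempty $A$. Then
\begin{equation*}
C=\max_{K\in P\cK}\min_A\frac1{|A|}\Bigl[\sum_{j\in A}C_j(K)+\log\det\Gamma_A\Bigr]+o(1).
\end{equation*}
\end{corol}

If $r+\rank G_j\le\Nt$ and the matrices are generic, every $\cE_j$ is zero. The hypotheses then hold for any $J$, and the pairwise bound is asymptotically tight. A penalty arises only from directions that cannot be masked by noise in the null space of $H$.

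\subsection{Scaling Laws}

\begin{corol}
\label{cor:scale}
Consider the white channel with $J$ noiseless single-antenna eavesdroppers whose channel coefficients are i.i.d.\ $\CN(0,1)$. Let $\Nt\to\infty$ with $J/\Nt\to\rho\in(0,1)$, and put
\begin{equation}
\delta(\rho)=\log e+\frac{1-\rho}{\rho}\log(1-\rho).
\end{equation}
The following limits hold in probability.
\begin{enumerate}
\item[(a)] If $1+P>\bigl(\frac{1+\sqrt\rho}{1-\sqrt\rho}\bigr)^2$, then
\begin{equation*}
C-(\Nt-1)\log(1+P)\to-\delta(\rho).
\end{equation*}
\item[(b)] Suppose instead that any $q$ of the eavesdroppers may collude, where $q$ is fixed. Then the upper and lower limits of $C-(\Nt-q)\log P$, taken as $P\to\infty$, both tend to $-q\,\delta(\rho)$.
\end{enumerate}
\end{corol}

The function $\delta$ increases from $0$ to $\log e\approx1.44$ bits. For example, $\delta(1/2)\approx0.44$ bit. In contrast, in the regime of part (a), Proposition~\ref{prop:an} gives $C-R_\mathrm{AN}\ge\log J-O(1)$.

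\section{Secrecy Capacity Analysis}
\label{sec:cap}

We first develop an upper bound and a coding scheme that apply to any channel with an atomic decomposition. We then choose the parameters of the bound so that the two meet.

\subsection{An Upper Bound}

For $Q\succeq0$, let $o(Q)=Q^{1/2}x+z$, where $z\sim\CN(0,I)$ is fresh noise. We call $Q$ the Gram matrix of this observation. By sufficiency, $\yr$ is equivalent to $o(H^\dagger H)$, and the pair $(o(Q),o(Q'))$ is equivalent to $o(Q+Q')$. In particular, $o(Q)$ is a degraded version of $o(Q')$ when $Q\preceq Q'$. We need three facts.

\begin{fact}[\cite{La,RPD}]
\label{fact:concave}
If the random vector $x$ has finite second moments, then $I(x;o(Q))$ is a concave function of $Q\succeq0$.
\end{fact}

For bounded real $x$, the second derivative in the direction $D$ is a negative multiple of $E\tr(\Sigma D\Sigma D)\ge0$, where $\Sigma$ is the posterior covariance \cite{RPD}. Complex vectors are a special case of real ones. The unbounded case follows by conditioning on $\|x\|\le M$ and letting $M\to\infty$.

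\begin{fact}
\label{fact:gauss}
Let $y$ be a linear function of $x$ plus independent, possibly zero, Gaussian noise, and let $o=o(Q)$. Then $I_K(x;o|y)$ is concave and nondecreasing in $K$. Any input $x^n$ with average second-moment matrix $K$ satisfies $I(x^n;o^n|y^n)\le nI_K(x;o|y)$.
\end{fact}

Both claims follow from the formula
\begin{equation*}
I_K(x;o|y)=\min_L\log\det E[(o-Ly)(o-Ly)^\dagger],
\end{equation*}
together with $h(o^n|y^n)\le\sum_th(o(t)-Ly(t))$ and the Gaussian maximum-entropy bound.

\begin{fact}[\cite{Lo}]
\label{fact:lov}
If $\varphi$ is a submodular set function, then, with the notation \eqref{eq:levels},
\begin{equation*}
\sum_j\mu_j\varphi(B_j)\ge\int_0^1\varphi(A_\theta)\,d\theta .
\end{equation*}
\end{fact}

To verify this, order the atoms so that $p_1\ge p_2\ge\cdots$. Then average over $j$ the inequality
\begin{equation*}
\varphi(B_j)\ge\varphi(\varnothing)+\sum_{i\in B_j}\bigl[\varphi(\{1,\dots,i\})-\varphi(\{1,\dots,i-1\})\bigr].
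\end{equation*}

A \emph{test} consists of a probability vector $\mu$ and positive semidefinite matrices $\Qr$, $\Qc$, $\Lambda_1,\dots,\Lambda_m$, and $Q_A$ for each level set $A=A_\theta$. Writing $\Lambda_A=\sum_{i\in A}\Lambda_i$, we require that
\begin{enumerate}
\item[(i)] $\Qr\succeq H^\dagger H$;
\item[(ii)] $o(\Lambda_{B_j})$ is a degraded version of $y_j$ whenever $\mu_j>0$;
\item[(iii)] $\Qc+\sum_ip_i\Lambda_i\preceq\Qr$;
\item[(iv)] $Q_A\succeq\Qr$ and $Q_A\succeq\Qc+\Lambda_A$.
\end{enumerate}
With $c=o(\Qc)$, the \emph{value} of the test is
\begin{multline}
R_+(K)=\sum_j\mu_jI_K(x;c\,|\,y_j)\\
+\int_0^1\bigl[\ell_K(Q_{A_\theta})-\ell_K(\Qc+\Lambda_{A_\theta})\bigr]d\theta .
\label{eq:Rplus}
\end{multline}
By (iv), the integrand is a conditional mutual information. So $R_+$ is concave and nondecreasing, by Fact~\ref{fact:gauss}.

\begin{lemma}
\label{lem:ub}
For any family of tests, $C\le\sup_{K\in P\cK}\inf R_+(K)$, where the infimum is over the family.
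\end{lemma}

\begin{IEEEproof}
Take a sequence of reliable and secure codes of rate $R$, and let $K_n\in P\cK$ be the second-moment matrix of the code of length $n$. Define
\begin{equation*}
f(Q)=\tfrac1nI(x^n;o(Q)^n),\qquad g(Q)=\tfrac1nI(x^n;o(Q)^n|w).
\end{equation*}
Both functions are nondecreasing, and $f(Q)-g(Q)=\frac1nI(w;o(Q)^n)$. The $o(1)$ terms below do not depend on the test.

Fano's inequality and (i) give
\begin{equation}
R\le f(\Qr)-g(\Qr)+o(1).
\label{eq:fano}
\end{equation}
Let $Q^j=\Qc+\Lambda_{B_j}$. If $\mu_j>0$, then (ii), the secrecy requirement and Fact~\ref{fact:gauss} give
\begin{align}
f(Q^j)-g(Q^j)&\le\tfrac1nI(w;y_j^n)+\tfrac1nI(x^n;c^n|y_j^n)\notag\\
&\le I_{K_n}(x;c|y_j)+o(1).
\label{eq:leak}
\end{align}
Combining \eqref{eq:fano} with the $\mu$-average of \eqref{eq:leak}, we obtain
\begin{align}
R\le{}&\sum_j\mu_jI_{K_n}(x;c|y_j)+\Bigl[f(\Qr)-\sum_j\mu_jf(Q^j)\Bigr]\notag\\
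&+\Bigl[\sum_j\mu_jg(Q^j)-g(\Qr)\Bigr]+o(1).
\label{eq:split}
\end{align}

The last bracket measures what the encoder gains from its private randomness. Fact~\ref{fact:concave}, applied to $x^n$ given each value of $w$, shows that $g$ is concave. Since $\sum_j\mu_jQ^j\preceq\Qr$ by (iii), this bracket is at most zero.

For the other bracket, note that the observations $c$ and $o(\Lambda_i)$ are conditionally independent given the input. Hence $A\mapsto f(\Qc+\Lambda_A)$ is submodular. By Fact~\ref{fact:lov} and (iv), the bracket is at most
\begin{equation*}
\int_0^1\bigl[f(Q_{A_\theta})-f(\Qc+\Lambda_{A_\theta})\bigr]d\theta .
\end{equation*}
By Fact~\ref{fact:gauss}, this is at most the integral in \eqref{eq:Rplus} evaluated at $K_n$. Thus $R\le R_+(K_n)+o(1)$ for all tests simultaneously.
\end{IEEEproof}

\subsection{An Achievable Rate}

For $K\succ0$, let $\nu_j(K)=I_K(v;G_jx\,|\,\yr,v_{B_j})$. The following lemma is proved in the Appendix.

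\begin{lemma}
\label{lem:lb}
For every positive definite $K\in P\cK$, the capacity is at least
\begin{equation*}
\min_\mu\Bigl\{\sum_j\mu_j\bigl[C_j(K)-\nu_j(K)+\tau_K(B_j)\bigr]-\int_0^1\!\tau_K(A_\theta)\,d\theta\Bigr\}.
\end{equation*}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:cap}}

Since $\rank H=\Nt$, the vectors $G_jx$ and $v_j$ determine each other. Hence $\nu_j=0$, and also $\tau_K(\{j\})=0$. The expression in Lemma~\ref{lem:lb} then equals $\int_0^1|A_\theta|F_{A_\theta}(K)\,d\theta$, which is at least $F(K)$. This proves (a).

The converse rests on the next lemma.

\begin{lemma}
\label{lem:touch}
If $A$ is separated at $\bar K\succ0$, there is a test whose value satisfies $R_+(K)\ge F_A(K)$ for all $K\succ0$, with equality at $K=\bar K$.
\end{lemma}

\begin{IEEEproof}
Write $a=|A|$, $\eps=\eps(\bar K)$, $\bar\Gamma=\Gamma_A(\bar K)$ and $\lambda=\lambda_{\min}(\bar\Gamma)$. Replace $x$ by linear coordinates $\xi=(\xi_A,\xi_0)$, chosen so that $\xi_j$ is a rescaling of $v_j$ for each $j\in A$ and
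\begin{equation*}
\cov_{\bar K}(\xi|\yr)=\bar\Gamma\oplus I .
\end{equation*}
All matrices below are written in these coordinates.

Let $\Qr$ be the Gram matrix of $\yr$, so that $\bar K^{-1}+\Qr=\bar\Gamma^{-1}\oplus I$. By the definition of $\eps$,
\begin{equation*}
\bar K^{-1}\preceq\eps(\bar\Gamma^{-1}\oplus I)\preceq D,\quad\text{where }D=\frac{\eps}{\lambda}I\oplus\eps I .
\end{equation*}
Take $\mu$ uniform on $A$, so that the level sets are $A$ and $\varnothing$. For $j\in A$, let $\Lambda_j$ be $(1-\eps)/\lambda$ times the coordinate projection onto $\xi_j$, and let the other $\Lambda_j$ be zero. Set
\begin{gather*}
\Qc=D-\bar K^{-1},\qquad Q_\varnothing=\Qr,\\
Q_A=\Qc+\Lambda_A+\bigl(0\oplus(1-\eps)I\bigr).
\end{gather*}

Conditions (i) and (ii) clearly hold. After $\bar K^{-1}$ is added to both sides, (iii) reads
\begin{equation*}
\frac{1+(a-1)\eps}{a\lambda}I\oplus\eps I\preceq\bar\Gamma^{-1}\oplus I,
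\end{equation*}
which follows from \eqref{eq:sep}. In the same way, $Q_A\succeq\Qr$ reads $\lambda^{-1}I\oplus I\succeq\bar\Gamma^{-1}\oplus I$, which is true. The rest of (iv) follows from (iii) and the definitions.

We now compare $R_+$ with $F_A$ at an arbitrary $K\succ0$, omitting the subscript $K$. Let $b=o(\Lambda_A)$ and $y_0=o(0\oplus(1-\eps)I)$. The matrix $\Qr-\Qc$ equals $(\bar\Gamma^{-1}-\eps\lambda^{-1}I)\oplus(1-\eps)I$. We may therefore realize $\yr$ as $(c,y',y_0)$, where $y'$ is a noisy function of $\xi_A$ alone. By \eqref{eq:Rplus},
\begin{equation*}
aR_+=\sum_{j\in A}I(x;c|\xi_j)+(a-1)I(x;\yr|c)+I(x;y_0|c,b).
\end{equation*}
Put $\Delta=\sum_{j\in A}h(\xi_j|c)-h(\xi_A|c)\ge0$. The chain rule gives
\begin{align*}
C_j&=I(x;c|\xi_j)+I(x;\yr|c)-I(\xi_j;\yr|c),\\
\tau_K(A)&=\Delta-\sum_{j\in A}I(\xi_j;\yr|c)+I(\xi_A;\yr|c).
\end{align*}
Also $I(x;\yr|c)-I(\xi_A;\yr|c)=I(x;y_0|c,\xi_A)$. Therefore
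\begin{equation*}
aF_A=\sum_{j\in A}I(x;c|\xi_j)+(a-1)I(x;\yr|c)+I(x;y_0|c,\xi_A)-\Delta .
\end{equation*}
Since $b$ is a noisy function of $\xi_A$, subtraction yields
\begin{equation}
a(R_+-F_A)=\Delta+I(\xi_A;y_0|c,b)\ge0 .
\label{eq:gap}
\end{equation}
At $K=\bar K$ we have $\cov(\xi|c)=D^{-1}$, which is diagonal. The coordinates of $\xi$ are then independent given $c$, and both terms in \eqref{eq:gap} vanish.
\end{IEEEproof}

For (c), apply Lemma~\ref{lem:touch} at $\bar K=S$. Since $R_+$ is nondecreasing, Lemma~\ref{lem:ub} gives $C\le R_+(S)=F_A(S)$.

For (b), let $R_+^A$ be the value of the test that Lemma~\ref{lem:touch} provides for the bottleneck $A$. The functions $R_+^A$ and $F_A$ are smooth on the positive definite cone, and their difference is minimized at $\bar K$. So they have the same gradient there.

Suppose that some $K\in P\cK$ satisfied $R_+^A(K)>F(\bar K)$ for every bottleneck $A$. By concavity, each $R_+^A$ would have a positive derivative at $\bar K$ in the direction $K-\bar K$, and so would each corresponding $F_A$. The remaining sets have $F_A(\bar K)>F(\bar K)$. Thus $F$ would increase in this direction, contradicting local maximality. Hence $\min_AR_+^A(K)\le F(\bar K)$ for all $K\in P\cK$, and Lemma~\ref{lem:ub} gives $C\le F(\bar K)$. \hfill\IEEEQEDclosed

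\subsection{Proof of Corollary~\ref{cor:large}}

Let $\Ne$ be the common rank, so that $F(PK_0)=(\Nt-\Ne)\log P+O(1)$. Consider any positive definite $K\in P\cK$ with $F(K)\ge F(PK_0)$, and let $K_j=\cov_K(x|G_jx)\preceq K$. Then
\begin{equation*}
\ell_{K_j}(H^\dagger H)=C_j(K)\ge(\Nt-\Ne)\log P-O(1).
\end{equation*}
The range of $K_j$ is the null space of $G_j$, which has dimension $\Nt-\Ne$, and its eigenvalues are $O(P)$. So for large $P$ each nonzero eigenvalue of $K_j$ is at least a constant times $P$.

The null spaces of $G_1$ and $G_2$ together span $\mathbb{C}^{\Nt}$, because the row spaces meet only at zero. Hence $K\succeq(K_1+K_2)/2\succeq\gamma PI$ for a constant $\gamma>0$.

It follows by compactness that a maximizer $\bar K$ exists for large $P$, and that $\eps(\bar K)\to0$ and $\Gamma_A(\bar K)\to\Gamma_A$. Every set is therefore separated at $\bar K$ once $P$ is large, and Theorem~\ref{thm:cap}(b) applies. \hfill\IEEEQEDclosed

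\subsection{Analysis of Artificial Noise}

We prove Proposition~\ref{prop:an}. Let $K=\cov(x)\preceq PI$ and $L=\cov(a)$. Let $u_j$ be the unit vector along $G_j^\dagger$, and put $s=J/\lambda_{\max}(\Gamma)\ge1$, so that $\frac sJ\sum_ju_ju_j^\dagger\preceq I$. Degrading eavesdropper $j$ to SNR $s$ gives
\begin{equation*}
I(u;y_j)\ge\log(1+su_j^\dagger Ku_j)-\log(1+su_j^\dagger Lu_j).
\end{equation*}
By Jensen's inequality, the average over $j$ of the last logarithm is at most $\log(1+\tr L)\le\log\det(I+L)$. The rate is therefore at most
\begin{equation*}
\log\det(I+K)-\frac1J\sum_j\log(1+su_j^\dagger Ku_j).
\end{equation*}

Let $K$ have eigenvalues $k_i\le P$ and eigenvectors $e_i$, and put $\omega_i=\frac1J\sum_j|u_j^\dagger e_i|^2$. Then $\omega_i\le1/s$ and $\sum_i\omega_i=1$. By Jensen's inequality again, the rate is at most
\begin{equation*}
\sum_i\bigl[\log(1+k_i)-\omega_i\log(1+sk_i)\bigr].
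\end{equation*}
Each term is nondecreasing in $k_i$, so setting $k_i=P$ gives the bound. \hfill\IEEEQEDclosed

\section{Capacity Analysis in the High-SNR Regime}
\label{sec:high}

We prove Theorem~\ref{thm:high}. Two observations let us work with well-conditioned covariances. First, $C_j(K)$ is nondecreasing in $K$, and $C_j(\alpha K)\le C_j(K)+r\log\alpha$ for $\alpha\ge1$. Second, fix $\eta\in(0,1)$. The matrices $K/P$ with $\eta PK_0\preceq K\in2P\cK$ form a compact set of positive definite matrices. Estimates for such $K$ are therefore uniform, with constants that depend on $\eta$.

\subsection{Achievability}

Let $K^*$ attain the maximum in \eqref{eq:hlow}, and apply Lemma~\ref{lem:lb} with $K=(1-\eta)K^*+\eta PK_0$. Then $C_j(K)\ge C_j(K^*)+r\log(1-\eta)$, and $\tau_K\to\tau$ as $P\to\infty$. It remains to show that $\nu_j(K)\to0$.

Complete the rows of $U_{B_j}^\dagger T$, by the rows of a matrix $G_j'$, to a basis of the row space of $G_j$. Then $G_jx$ is equivalent to $(v_{B_j},G_j'x)$. Write
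\begin{equation}
x=Mv+a,
\label{eq:mask}
\end{equation}
where $a$ is Gaussian and independent of $v$. By the definition of $\cE_j$, no nontrivial combination of the rows of $G_j'$ lies in the row space of $T$. So $G_j'a$ has a nonsingular covariance.

The eigenvalues of this covariance are of order $P$, while $M$ is bounded and $\cov_K(v|\yr,v_{B_j})\preceq I$. Hence
\begin{equation*}
\nu_j(K)=I_K(v;G_j'Mv+G_j'a\,|\,\yr,v_{B_j})=O(1/P).
\end{equation*}
Letting $P\to\infty$ and then $\eta\to0$ proves \eqref{eq:hlow}. \hfill\IEEEQEDclosed

\subsection{Converse}

Let $\mu$ be admissible, and put $S=A_0$ and $s=1/\lambda_{\min}(\Gamma_S)$. We write Gram matrices with respect to $v$, so that the Gram matrix of $\yr$ is $I$. Let $d_A$ be the number of columns of $U_A$. Let $\Pi_A$ be the orthogonal projection onto their span, and put $\Pi_A^\perp=I-\Pi_A$.

For a small $\beta>0$, set $Q_0=U_SU_S^\dagger+\Pi_S^\perp$ and
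\begin{align*}
\Qc&=\beta Q_0, & \Lambda_i&=sU_iU_i^\dagger,\\
\Qr&=I+\Qc, & Q_A&=\Qc+\Lambda_A+\Pi_A^\perp .
\end{align*}
These choices form a test. Condition (ii) is clear for $\sigma=0$, and for $\sigma=1$ it follows from \eqref{eq:strong}, since $\lambda_{\min}(\Gamma_S)\ge\lambda_{\min}(\Gamma)$. Condition (iii) holds because
\begin{equation*}
\sum_ip_i\Lambda_i\preceq s\,\lambda_{\max}(\Gamma_S)\max_ip_i\,I\preceq I .
\end{equation*}
Condition (iv) holds because $\Lambda_A\succeq\Pi_A$ for $A\subseteq S$.

We bound the two parts of \eqref{eq:Rplus} separately. Extend the columns of $U_S$ by an orthonormal basis of their orthogonal complement. Factoring through the resulting square matrix shows that, for $A\subseteq S$ and $\alpha\ge0$,
\begin{equation}
\det(Q_0+\alpha U_AU_A^\dagger)=(1+\alpha)^{d_A}\det\Gamma_S .
\label{eq:det}
\end{equation}

For $Q'\succeq Q\succ0$ we have $\ell_K(Q')-\ell_K(Q)\le\log\det Q'-\log\det Q$, because $\cov_K(v|o(Q))\preceq Q^{-1}$. As $\beta\to0$, we have $\det Q_A\to s^{d_A}\det\Gamma_A$. Together with \eqref{eq:det}, this shows that for every $K$ the integrand in \eqref{eq:Rplus} is at most
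\begin{equation}
-(r-d_{A_\theta})\log\beta+\tau(S)-\tau(A_\theta)+O(\beta).
\label{eq:fine}
\end{equation}

For the first part of \eqref{eq:Rplus}, take $K\in P\cK$ and put $K'=K+\eta PK_0$. The matrix $\Sigma_j=\cov_{K'}(v|G_jx)$ has range $\cE_j^\perp$, and its nonzero eigenvalues are of order $P$. We have
\begin{align*}
C_j(K')&=\log\det(I+\Sigma_j),\\
I_{K'}(x;c|G_jx)&=\log\det(I+\beta Q_0\Sigma_j).
\end{align*}
Letting $\alpha\to\infty$ in \eqref{eq:det} shows that the compression of $Q_0$ to $\cE_j^\perp$ has determinant $\det\Gamma_S/\det\Gamma_{B_j}$. Hence, as $P\to\infty$,
\begin{multline}
I_{K'}(x;c|G_jx)=C_j(K')+(r-d_{B_j})\log\beta\\
-\tau(S)+\tau(B_j)+o(1).
\label{eq:coarse}
\end{multline}

When $\sigma=1$, the quantity $I_{K'}(x;c|y_j)$ exceeds \eqref{eq:coarse} by $I_{K'}(G_jx;c|y_j)$. This excess is $O(\beta)$, for the following reason. The observation $c$ is $\sqrt\beta$ times a bounded linear function of $G_jx$, plus independent noise of covariance at least $I$. Moreover, $\cov_{K'}(G_jx|y_j)\preceq I$.

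Now add the $\mu$-average of \eqref{eq:coarse} to the integral of \eqref{eq:fine}. The terms in $\tau(S)$ cancel. So do the terms in $\log\beta$, because $\sum_j\mu_jd_{B_j}=\int_0^1d_{A_\theta}\,d\theta$. Therefore
\begin{equation*}
R_+(K)\le R_+(K')\le V_\mu(K')+O(\beta)+o(1).
\end{equation*}
The error terms are uniform in $K$. They are also uniform in $\mu$, since only finitely many sets are involved.

Finally, $K'/(1+\eta)\in P\cK$, and passing from $K'$ to this matrix lowers $V_\mu$ by at most $r\log(1+\eta)$. Apply Lemma~\ref{lem:ub}, and let $P\to\infty$, $\beta\to0$ and $\eta\to0$ in that order. This proves \eqref{eq:hup}. \hfill\IEEEQEDclosed

\section{Scaling Laws}
\label{sec:scale}

We prove Corollary~\ref{cor:scale}. The atoms are independent unit vectors $u_1,\dots,u_J$, each uniformly distributed in $\mathbb{C}^{\Nt}$.

\begin{fact}[\cite{BS}]
\label{fact:mp}
Let $G$ be a $J\times\Nt$ matrix with i.i.d.\ $\CN(0,1)$ entries, where $J/\Nt\to\rho\in(0,1)$. Then the extreme eigenvalues of $GG^\dagger/\Nt$ converge to $(1\pm\sqrt\rho)^2$.
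\end{fact}

The squared row norms of $G/\sqrt{\Nt}$ tend to $1$ uniformly, so the extreme eigenvalues of $\Gamma$ have the same limits.

For an ordering $\pi$ of the atoms, let $\delta_i^\pi$ be minus the logarithm of the squared distance from $u_i$ to the span of its predecessors. A Gram determinant is a product of such squared distances, and removing predecessors can only increase a distance. Hence
\begin{equation}
\tau(A)\le\sum_{i\in A}\delta_i^\pi,
\label{eq:alloc}
\end{equation}
with equality for $A=\{1,\dots,J\}$.

Let $\bar\delta_i$ be the average of $\delta_i^\pi$ over the $J$ cyclic shifts of the natural order. Then \eqref{eq:alloc} also holds with $\bar\delta_i$ in place of $\delta_i^\pi$. Among these shifts, atom $i$ has each number $k=0,\dots,J-1$ of predecessors exactly once.

With $k\ge1$ predecessors, the squared distance has the $\mathrm{Beta}(\Nt-k,k)$ distribution. It deviates from $1-k/\Nt$ by a fixed amount only with probability exponentially small in $\Nt$. A union bound over the $J^2$ pairs $(i,k)$ shows that, uniformly in $i$,
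\begin{equation*}
\bar\delta_i\to-\frac1\rho\int_0^\rho\log(1-\theta)\,d\theta=\delta(\rho).
\end{equation*}
In particular, $\tau(\{1,\dots,J\})/J\to\delta(\rho)$.

For (a), Theorem~\ref{thm:cap}(a) and \eqref{eq:alloc} give
\begin{equation*}
C\ge(\Nt-1)\log(1+P)-\max_i\bar\delta_i .
\end{equation*}
Since $J(1+P)/(J+P)\to1+P$, Fact~\ref{fact:mp} shows that the full set is separated at $PI$ with probability tending to one. Theorem~\ref{thm:cap}(c) then gives the matching upper bound.

For (b), the sets $B_j$ are all the sets of $q$ atoms. We have $C_j(K)\le(\Nt-q)\log(1+P)$, with equality at $K=PI$. By \eqref{eq:alloc}, every $\mu$ satisfies
\begin{equation*}
\int_0^1\tau(A_\theta)\,d\theta\le\sum_ip_i\bar\delta_i\le q\max_i\bar\delta_i,
\end{equation*}
so \eqref{eq:hlow} gives the lower bound.

For the upper bound, take $\mu$ uniform. Then $p_i=q/J$, and by Fact~\ref{fact:mp} this $\mu$ is admissible with probability tending to one. Its integral term is $(q/J)\,\tau(\{1,\dots,J\})\to q\,\delta(\rho)$. Finally, $\max_j\tau(B_j)\to0$, because $\max_{i\ne i'}|u_i^\dagger u_{i'}|\to0$. The result follows from \eqref{eq:hup}. \hfill\IEEEQEDclosed

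\section{Concluding Remarks}
\label{sec:conc}

For well-separated eavesdroppers, the secrecy capacity is governed by sets of eavesdroppers rather than by the worst individual one. Each set contributes a penalty given by its Gram determinant. The optimal code uses Gaussian marginals, but it has a product structure that a single Gaussian codebook lacks. That structure can be worth arbitrarily many bits.

Three cases remain open. The first is that of poorly separated eavesdroppers. For two of them at high SNR, \eqref{eq:two} holds when $\cos\phi<1/3$ and fails when $\cos\phi>3/5$, and we do not know whether the better of the two schemes is always optimal. The second is that of subspaces with no atomic decomposition, as happens when generic eavesdroppers outnumber the receiver's dimensions and are all exposed. The third is that of weak eavesdroppers or low SNR.

\appendices
\section{Proof of Lemma~\ref{lem:lb}}

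It suffices to treat $\sigma=0$. All single-letter quantities are evaluated at $K$.

We use the soft-covering lemma \cite{HV,Cu}, which holds for general alphabets. It states the following. Let $2^{nR}$ words be drawn i.i.d.\ from $p_u^{\otimes n}$, where $R>I(u;y)$, and pass a uniformly chosen word through $p_{y|u}^{\otimes n}$. Then the expected total variation distance between the output law and $p_y^{\otimes n}$ tends to zero.

\emph{Inner code.} Fix an ordering $\pi$ of the atoms, and label them $1,\dots,m$ in that order. Append a vector $v_{m+1}$ that completes $v_1,\dots,v_m$ to a coordinate system for $v$, and discard empty components. Write $v_{<i}=(v_1,\dots,v_{i-1})$ and $R_i=I(v_i;v_{<i},\yr)$. Each $I(v_i;\yr|v_{<i})$ is positive, and we fix a small $\eta>0$.

Codebook $i$ has $2^{n(R_i-\eta)}$ words, drawn i.i.d.\ from the marginal law of $v_i^n$. They are arranged in $2^{n(I(v_i;\yr|v_{<i})-2\eta)}$ bins, each of size $2^{n(I(v_i;v_{<i})+\eta)}$.

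The inner message $\omega$ is uniform and specifies one bin in each codebook. Its rate is $I(v;\yr)-O(\eta)$. For $i=1,2,\dots$, the encoder picks a word $v_i^n$ from the specified bin, with probability proportional to $p(v_{<i}^n|v_i^n)$. This is the likelihood encoder of \cite{SCP}. It then sends $x^n$ as in \eqref{eq:mask}, with fresh Gaussian noise $a^n$.

\emph{Reliability.} Average over the codebooks, and note that $v_{<i}^n$ is independent of codebook $i$. Suppose that $v_{<i}^n$ is within $o(1)$ of its i.i.d.\ Gaussian law in total variation. By soft covering, the joint law of codebook $i$, the selected index and $v_{<i}^n$ is then within $o(1)$ of an ideal law. In the ideal law the index is uniform, and $v_{<i}^n$ is generated from the selected word through $p(v_{<i}|v_i)$. By induction, $(v^n,\yr^n)$ is within $o(1)$ of the i.i.d.\ Gaussian law.

Given $(v_{<i}^n,v_i^n)$, the output $\yr^n$ is independent of codebook $i$ and its index. So, up to $o(1)$, stage $i$ is an ordinary random code of rate $R_i-\eta$ for the memoryless channel $v_i\to(v_{<i},\yr)$. Successive decoding therefore recovers $\omega$ with probability tending to one.

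\emph{Leakage.} Let $\bar\tau(B)=\sum_{i\in B}h(v_i)-h(v_B)$. We modify the encoder so that it replaces $v^n$ by zero unless both of the following conditions hold:
\begin{gather*}
\frac1n\sum_tv(t)v(t)^\dagger\preceq(1+\eta)\cov(v),\\
\frac1n\log\frac{p(v_{B_j}^n)}{\prod_{i\in B_j}p(v_i^n)}\ge\bar\tau(B_j)-\eta\quad\text{for all }j .
\end{gather*}
A replacement occurs with vanishing probability. For every $\omega$, the second-moment matrix of the input is now at most $(1+\eta)K$.

Consider the product of the codebooks indexed by $B_j$. The expected number of its tuples that satisfy the second condition is at most $2^{n(\sum_{i\in B_j}R_i-\bar\tau(B_j))}$. By Markov's inequality, we can fix codebooks that have vanishing error probability and for which, for all $j$,
\begin{equation*}
H(v_{B_j}^n)\le n\Bigl(\sum_{i\in B_j}R_i-\bar\tau(B_j)+\eta\Bigr)+1 .
\end{equation*}

As shown in Section~\ref{sec:high}, the rest of eavesdropper $j$'s observation is $G_j'Mv+G_j'a$, where $G_j'a$ has a nonsingular covariance. Fact~\ref{fact:gauss} and the first condition give
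\begin{equation*}
I(v^n;G_jx^n|v_{B_j}^n)\le n\bigl[I(v;G_jx|v_{B_j})+O(\eta)\bigr].
\end{equation*}
The leakage $I(\omega;G_jx^n)$ is at most the sum of the last two bounds. With Fano's inequality, we conclude that for large $n$ the decoded message $\hat\omega$ satisfies
\begin{equation*}
\tfrac1n\bigl[I(\omega;\hat\omega)-I(\omega;G_jx^n)\bigr]\ge e_j^\pi-O(\eta),
\end{equation*}
where
\begin{equation*}
e_j^\pi=I(v;\yr)-\sum_{i\in B_j}R_i+\bar\tau(B_j)-I(v;G_jx|v_{B_j}).
\end{equation*}

To simplify $e_j^\pi$, let $\gamma_i^\pi=I(v_i;v_{<i}|\yr)$. This is the increment of $\tau_K$ when $i$ is added to its predecessors. The chain rule gives, with $B=B_j$,
\begin{gather*}
R_i=I(v_i;\yr)+\gamma_i^\pi,\\
\sum_{i\in B}I(v_i;\yr)-\bar\tau(B)=I(v_B;\yr)-\tau_K(B),\\
I(v;\yr|v_B)-I(v;G_jx|v_B)=C_j(K)-\nu_j(K).
\end{gather*}
Hence
\begin{equation}
e_j^\pi=C_j(K)-\nu_j(K)+\tau_K(B_j)-\sum_{i\in B_j}\gamma_i^\pi .
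\label{eq:ej}
\end{equation}

\emph{Outer code.} Concatenate inner codes for the various orderings, in proportions given by a probability vector $(\zeta_\pi)$. Regard the result as one use of a memoryless channel with finite input $\omega$.

Over this channel, use a random code with i.i.d.\ uniform inputs and total rate just below $I(\omega;\hat\omega)$. Give each message a subcode of rate just above $\max_jI(\omega;G_jx^n)$, and send a uniformly chosen word from that subcode. The intended receiver decodes reliably. By soft covering, each eavesdropper's observation is asymptotically independent of the message in total variation, so the normalized leakage vanishes.

Rescale $K$ by $1/(1+\eta)$ to meet the constraint, and let $\eta\to0$. This shows that $\min_j\sum_\pi\zeta_\pi e_j^\pi$ is achievable. By the minimax theorem, its maximum over $\zeta$ equals $\min_\mu\max_\pi\sum_j\mu_je_j^\pi$.

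Given $\mu$, choose $\pi$ to list the atoms in order of decreasing $p_i$. Summation by parts gives $\sum_ip_i\gamma_i^\pi=\int_0^1\tau_K(A_\theta)\,d\theta$. Together with \eqref{eq:ej}, this proves the lemma. \hfill\IEEEQEDclosed

\end{document}
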